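\documentclass[amsmath,amssymb,10pt,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Horizon formation from matter profiles without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent theorem shows that a static spherical source with $p_r=-\rho$ hides a
singularity of mass $-|M|$ once the matter within some radius $R$ satisfies
$2\Delta m(R)\ge R+2|M|$. We prove that the same inequality produces an event
horizon in static spacetimes with no spatial symmetry, and in rotating
circular spacetimes, when $R$ is affine distance along a regular light cone of
the core. No equation of state, energy condition or closeness to spherical
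symmetry is assumed. Only the angular integral of the density enters, and the
threshold is optimal. Adding an explicit nonnegative field energy gives a
necessary and sufficient criterion, in which all horizons are the zeros of one
real function. Counterexamples show that the conclusion fails for general
stationary metrics and for cones with caustics.
\end{abstract}

\maketitle

%========================================================
\section{Introduction}
%========================================================

The singularity theorems do not say whether the singularities they predict can
be seen \cite{Penrose65}. Cosmic censorship asserts that generically they
cannot \cite{Penrose69}. A more limited question admits a quantitative answer:
how much matter must surround a given singular core to disconnect it from
distant observers?

Le\'on, Alencar, Gonzalez-Espinoza and Tello-Ortiz \cite{Leon} studied this
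question for the metrics
\begin{equation}
\begin{split}
ds^2&=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\\
f&=1-2m/r,\qquad m=-|M|+\Delta m(r),
\end{split}
\label{spherical}
\end{equation}
where $\Delta m'=4\pi r^2\rho$ and the source necessarily has $p_r=-\rho$.
They take $\rho\ge0$, a finite total added mass larger than $|M|$, and a
single-peaked function $8\pi r^2\rho$. They then show that
\begin{equation}
2\Delta m(R)\ge R+2|M|\quad\text{for some }R
\label{old}
\end{equation}
gives an inner and an outer horizon, which may coincide. Subsequent work has
counted horizons in a Kerr-like family depending on one radial mass function
\cite{Wu}, and has evolved a spherical fluid around a negative-mass core
\cite{Laguna}.

In \eqref{spherical}, condition \eqref{old} is the statement $f(R)\le0$.
Without symmetry the matter content no longer fixes a metric component, and it
is not clear that any such threshold survives. The general existence theorems
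of Schoen and Yau and their refinements \cite{SY,Yau,HKKZ} use pointwise lower
bounds on the density or on a boundary curvature, together with a large
geometric radius. They do not reduce to \eqref{old}. The sharp integrated
criterion of Bizo\'n, Malec and \'O~Murchadha \cite{BMO} is spherical.
Nonspherical integrated criteria typically yield surfaces that are trapped only
on average \cite{Malec,MalecXie}, and Hayward pointed out that a firm link
between such surfaces and black holes is missing \cite{Hayward}.

Our main result is that \eqref{old} does not depend on spherical symmetry. We
measure the radius and the accumulated matter along the past light cone of a
sphere surrounding the core, and assume that this cone is smooth and expanding.
If the spacetime is static or circular, \eqref{old} then forces a Killing
horizon that encloses the core and is an event horizon
(Theorem~\ref{thm:main}). The matter may be absent in most directions. We also
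obtain an exact criterion and a bound on the number of horizons
(Theorem~\ref{thm:exact}). The second result complements
Refs.~\cite{YCL,YLYL,YY}, which limit the number of inner horizons of an
existing black hole under energy conditions.

Three ingredients come from earlier work. The cross-focusing equation was
integrated over affine spheres, using the Gauss--Bonnet theorem, by Chru\'sciel
and Paetz in their proof of positivity of the Bondi mass \cite{CP}. Integrating
the Killing equation over a closed surface is the method of Mars and Senovilla
\cite{MS}. The null character of the boundary of a static or circular region is
due to Vishveshwara and Carter \cite{Vish,Carter}, and the associated foliation
is used in \cite{MR}. To our knowledge, the horizon criteria below are new. We
derive the identities that we need.

Section~\ref{sec2} sets up the light cone and the relevant Einstein equation.
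Section~\ref{sec3} reduces the causal structure to a function of one variable.
Section~\ref{sec4} proves the horizon-formation conditions and lists the
failure modes. Section~\ref{sec5} gives examples and tests the hypotheses, and
Sect.~\ref{sec6} concludes.

%========================================================
\section{Einstein equations on the light cone of the core}
\label{sec2}
%========================================================

The spacetime is smooth, four-dimensional and time oriented, with
$G_{\mu\nu}=8\pi T_{\mu\nu}$. It has a complete Killing field $\xi$, which need
not be timelike everywhere. We write $X^\flat$ for the one-form dual to a
vector $X$ and consider two cases.

In the \emph{static} case $\xi^\flat\wedge d\xi^\flat=0$, and we put $k=\xi$.
Terms containing $\omega$ or $Z$ below are then absent.

In the \emph{circular} case there is also an axial Killing field $Z$, spacelike
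off its axis and commuting with $\xi$, such that
\begin{equation}
\xi^\flat\wedge Z^\flat\wedge d\xi^\flat
=\xi^\flat\wedge Z^\flat\wedge dZ^\flat=0 .
\label{circ}
\end{equation}
We put $k=\xi+\omega Z$, where $\omega=-g(\xi,Z)/g(Z,Z)$ is the
frame-dragging angular velocity, taken to be smooth across the axis. All
spheres considered in this case are invariant under $Z$.

In both cases we define
\begin{equation}
F=-g(k,k).
\end{equation}

Let $S_0$ be a spacelike sphere surrounding the core, on which $k$ is future
timelike and normal. Thus $S_0$ lies in a constant-time slice. Nothing is
assumed about its interior. Let $\ell$ be its past-directed outward null
normal, with $g(\xi,\ell)=1$. Extend $\ell$ geodesically, with affine parameter
$r$ equal on $S_0$ to the area radius $r_0$ of $S_0$. The geodesics generate a
null hypersurface $\N$, with sections $S_r$ and expansion $\theta$. The
conserved products $g(\xi,\ell)=1$ and $g(Z,\ell)=0$ hold on all of $\N$.

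We call the exterior \emph{regular} if:
\begin{enumerate}
\item[(R1)] $\N\cong[r_0,\infty)\times S^2$ is smooth, and the flow of $\xi$
identifies the spacetime outside the world tube of $S_0$ with
$\mathbb R\times\N$;
\item[(R2)] $\theta>0$ on $\N$;
\item[(R3)] there are constants $r_1,C$ such that $0<F\le C$ for $r\ge r_1$.
\end{enumerate}

Condition (R1) says that ingoing Eddington--Finkelstein coordinates exist.
Globally smooth cones are also the setting of \cite{CP}. The flow parameter $v$
is the advanced time, and $\ell=\nabla v$. Condition (R2) follows from the
Raychaudhuri equation if $T(\ell,\ell)\ge0$ and the area element is unbounded
along each generator. Condition (R3) is all we use of asymptotic flatness. The
metrics \eqref{spherical} of Ref.~\cite{Leon}, with smooth $\rho$, satisfy all
three.

For a section $\Sigma$ of $\N$, let $L$ be the future outward null normal with
$g(L,\ell)=1$, and let $\theta_+$ be its expansion. Define
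\begin{equation}
\rho=-T(L,\ell),\qquad
Q(\Sigma)=\frac1{4\pi}\oint_\Sigma\theta_+\,dA .
\end{equation}
For any observer normal to $\Sigma$, $\rho=(\varepsilon-p_n)/2$, where
$\varepsilon$ is the energy density and $p_n$ the pressure normal to $\Sigma$.
When $p_n=-\varepsilon$ it is the energy density itself.

The core enters through one number $\mu$, defined by
\begin{equation}
Q(S_0)=r_0+2\mu .
\end{equation}
The accumulated matter and the horizon function are
\begin{align}
\Delta m(r)&=\int_{r_0}^r ds\oint_{S_s}\rho\,dA,\\
\Phi(r)&=2\Delta m(r)-r-2\mu .
\end{align}
For \eqref{spherical} one has $\theta=2/r$, $\theta_+=f/r$ and $Q(S_r)=rf$.
Hence $\mu=-m(r_0)$, and $\Phi=2m-r$ is the function used in \cite{Leon}. In
particular, $\mu=|M|$ if $S_0$ is a round sphere in a vacuum negative-mass
Schwarzschild core.

We need one component of the Einstein equations. Below, $X^T$ is the part of
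$X$ tangent to a section. The symbols $\gamma$, $D$ and $K$ denote the metric,
derivative and Gauss curvature of the section.

\begin{lemma}[Cross-focusing]
\label{lem:cross}
Let sections $\Sigma_\lambda$ foliate $\N$. Choose coordinates $x^A$ constant
along the generators, and write $\partial_\lambda=\Omega\ell$ with $\Omega>0$.
Then
\begin{equation}
\Omega^{-1}\partial_\lambda(\theta_+dA)
=\big(K-8\pi\rho-|\eta|^2-\dv\eta\big)dA,
\label{cross}
\end{equation}
where
\begin{equation}
2\eta_A=D_A\ln\Omega+\Omega^{-1}\gamma_{AB}\,\partial_\lambda(\xi^T)^B .
\label{eta}
\end{equation}
\end{lemma}

\begin{proof}
Put $e_A=\partial_A$, $\chi_{AB}=g(\nabla_A\ell,e_B)$,
$\chi^+_{AB}=g(\nabla_AL,e_B)$ and $\zeta_A=g(\nabla_A\ell,L)$. Define
$\eta=\zeta+D\ln\Omega$. From $[\partial_\lambda,e_A]=0$ and
$\nabla_\ell\ell=0$ we get
\begin{align*}
\nabla_AL&=\chi^+_A{}^Be_B-\zeta_AL,\\
\nabla_\lambda e_A&=\Omega(\chi_A{}^Be_B+\eta_A\ell),\\
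\nabla_\lambda L&=-\Omega\,\eta^Ae_A .
\end{align*}
Differentiate $\theta_+=\gamma^{AB}\chi^+_{AB}$, commute the derivatives of
$L$, and use $\partial_\lambda\gamma^{AB}=-2\Omega\chi^{AB}$. This gives
\[
\Omega^{-1}\partial_\lambda\theta_+
=-\mathcal P-\dv\eta-|\eta|^2-\chi\cdot\chi^+,
\]
with $\mathcal P=\gamma^{AB}g(R(e_A,\ell)L,e_B)$.

Let $\mathcal S$ be the spacetime sectional curvature of the tangent plane of
$\Sigma_\lambda$. The Gauss equation and the Einstein equation read
\begin{align*}
K&=\mathcal S+\theta\theta_+-\chi\cdot\chi^+,\\
8\pi\rho&=-G(L,\ell)=\tfrac12\gamma^{AB}R_{AB}=\mathcal S+\mathcal P .
\end{align*}
Together with $\partial_\lambda dA=\Omega\theta\,dA$, these give \eqref{cross}.

Extend all fields by the flow of $\xi$. Since $\ell$ is a gradient,
$\zeta_A=g(\nabla_L\ell,e_A)$, so $\zeta_A+\eta_A=g([L,\ell],e_A)$. The vector
$L$ equals $\xi-\xi^T$ plus a multiple of $\ell$, and $[\xi,\ell]=0$. Therefore
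\[
\zeta_A+\eta_A=\Omega^{-1}\gamma_{AB}\,\partial_\lambda(\xi^T)^B .
\]
Adding $\eta-\zeta=D\ln\Omega$ gives \eqref{eta}.
\end{proof}

For the affine spheres $S_r$ we have $\Omega=1$. Integrating \eqref{cross},
with $\oint K\,dA=4\pi$, yields
\begin{align}
Q(S_r)&=-\Phi(r)-2E(r),\label{balance}\\
E(r)&=\frac1{8\pi}\int_{r_0}^rds\oint_{S_s}|\eta|^2dA\ \ge0 .
\end{align}
This is the integrated form of Eq.~(40) of \cite{CP}. It shows that
$\Phi(R)\ge0$ makes the average of $\theta_+$ over $S_R$ nonpositive. We next
turn this averaged statement into a causal one.

%========================================================
\section{Global horizon analysis}
\label{sec3}
%========================================================

Throughout this section and the next, the spacetime is static or circular and
its exterior is regular.

\begin{lemma}
\label{lem:killing}
Every section $\Sigma$ satisfies
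\begin{equation}
Q(\Sigma)=\frac1{8\pi}\oint_\Sigma\big(F+|k^T|^2\big)\,\theta\,dA .
\label{Qformula}
\end{equation}
If $k$ is normal to $\Sigma$, then $\theta_+=F\theta/2$ pointwise.
\end{lemma}

\begin{proof}
The fields $\xi$ and $k$ have the same normal part, because $Z$ is tangent to
$\Sigma$. This normal part has product $1$ with $\ell$ and squared norm
$-F-|k^T|^2$. Hence
\[
\xi=L-\tfrac12\big(F+|k^T|^2\big)\ell+\xi^T .
\]
The trace of the Killing equation over $\Sigma$ is then
\[
\theta_+-\tfrac12\big(F+|k^T|^2\big)\theta+\dv\xi^T=0,
\]
and integration gives \eqref{Qformula}. If $k^T=0$, then $\xi^T=-\omega Z$.
This field is divergence free, since $Z$ preserves $\gamma$ and $\omega$.
\end{proof}

Lemma~\ref{lem:killing} can only produce a single point with $F\le0$. The next
lemma spreads such a point over a whole sphere.

\begin{lemma}[Reduction to one function]
\label{lem:normal}
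The cone $\N$ is foliated by sections $\Sigma_\lambda$ orthogonal to $k$, the
first of which is $S_0$. In the coordinates of Lemma~\ref{lem:cross},
\begin{equation}
\begin{split}
ds^2={}&\Omega\,\big[-a(\lambda)\,dv^2+2\,dv\,d\lambda\big]\\
&+\gamma_{AB}(dx^A-\omega Z^Adv)(dx^B-\omega Z^Bdv),
\end{split}
\label{normal}
\end{equation}
so that $F=\Omega\,a(\lambda)$. If $a(\lambda)=0$, then
$\mathbb R\times\Sigma_\lambda$ is a Killing horizon with surface gravity
$\kappa=a'(\lambda)/2$.
\end{lemma}

\begin{proof}
First, $k^\flat\wedge dk^\flat=0$. In the static case this is the hypothesis.
In the circular case \eqref{circ} gives
$Z^\flat\wedge k^\flat\wedge dk^\flat=0$. We contract with $Z$ and use
$i_Zk^\flat=0$ and $i_Zdk^\flat=0$. The claim follows off the axis, and on it
by continuity.

Now contract $k^\flat\wedge dk^\flat=0$ with $\xi$. Since $i_\xi k^\flat=-F$
and $i_\xi dk^\flat=dF$, we obtain
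\begin{equation}
F\,dk^\flat=dF\wedge k^\flat .
\label{frob}
\end{equation}

Let $\alpha$ be the pullback of $k^\flat$ to $\N$. It satisfies
$\alpha(\ell)=1$, so its kernel defines a foliation transverse to the
generators, also where $F\le0$. The sphere $S_0$ is a leaf. In the circular
case $Z$ is tangent to the leaves.

On the simply connected region $r\ge r_1$, Eq.~\eqref{frob} gives
$\alpha/F=d\tau$ for some function $\tau$, with $\partial_r\tau=1/F\ge1/C$.
Every sufficiently high level set of $\tau$ is therefore both a leaf and a
section. These level sets fill the far end of $\N$.

Consider the compact region between $S_0$ and one of them. Any path in the
sphere of generators lifts to a path within a leaf, from any starting point
above it. Indeed, the lift solves an ordinary differential equation and cannot
cross the two boundary leaves. Each leaf thus covers $S^2$. Since $S^2$ is
simply connected, each leaf is a section.

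Label the leaves by the value $\lambda$ of $r$ on one fixed generator. Then
$\alpha=\Omega\,d\lambda$ and $\partial_\lambda=\Omega\ell$ with $\Omega>0$.
Equation \eqref{frob} becomes $d(F/\Omega)\wedge d\lambda=0$, so
$F=\Omega\,a(\lambda)$. The field $k=\partial_v+\omega Z$ is normal to the
leaves and has $g(k,\partial_\lambda)=\Omega$. This gives \eqref{normal}.

Where $a=0$ we have $k^\flat=\Omega\,d\lambda$, so the hypersurface is null
with generator $k$. In the circular case we must also show that $\omega$ is
constant there. Put $\beta=Z^\flat/g(Z,Z)$ off the axis. Contracting
$k^\flat\wedge\beta\wedge d\beta=0$ with $Z$ gives $k^\flat\wedge d\beta=0$.
Contracting this with $\xi$ gives $F\,d\beta+k^\flat\wedge d\omega=0$. Hence
$d\lambda\wedge d\omega=0$ where $a=0$, as required.

Finally, $dF=a'k^\flat$ on the horizon, so $\kappa=a'/2$.
\end{proof}

From now on, a \emph{horizon} means a hypersurface
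$\mathbb R\times\Sigma_\lambda$ with $a(\lambda)=0$. The function $a$ is
positive on $S_0$ and, by (R3), on all distant leaves.

\begin{lemma}[Causal meaning of the zeros]
\label{lem:causal}
If $a$ has no zero, $S_0$ can send signals to $r\to\infty$. Otherwise, let
$\lambda_+$ be its largest zero. The points that can send signals to
$r\to\infty$ are then exactly those with $\lambda>\lambda_+$. Thus
$\lambda=\lambda_+$ is the event horizon, and it hides the core.
\end{lemma}

\begin{proof}
The integral curves of $L=k+\frac12a\,\partial_\lambda$ are future null and
obey $d\lambda/dv=a/2$. If $a>0$ from the starting leaf outward, they reach
every later leaf.

Conversely, let $X$ be tangent to a future causal curve. Then
$\dot v=g(\ell,X)\ge0$. If $\dot v>0$, the inequality
\[
0\ge g(X,X)\ge\Omega\,\dot v\,(2\dot\lambda-a\dot v)
\]
gives $\dot\lambda\le a\dot v/2$. If $\dot v=0$, then $X$ is a positive
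multiple of $-\ell$, and the same bound holds.

For $\lambda$ slightly above $\lambda_+$ we have $a\le c(\lambda-\lambda_+)$
with $c$ constant. By Gr\"onwall's inequality, the curve cannot pass from
$\lambda\le\lambda_+$ to $\lambda>\lambda_+$. This includes the degenerate case
$a'(\lambda_+)=0$. A curve leaving the core must first cross
$\mathbb R\times S_0$, where $\lambda<\lambda_+$.
\end{proof}

As in the Reissner--Nordstr\"om geometry, these statements concern the ingoing
patch fixed by (R1). They do not concern other regions of a maximal extension.

%========================================================
\section{Horizon-formation conditions}
\label{sec4}
%========================================================

\begin{theorem}[Horizon formation without spherical symmetry]
\label{thm:main}
Let the spacetime be static or circular, with regular exterior. Suppose that
for some $R>r_0$
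\begin{equation}
2\Delta m(R)\ge R+2\mu .
\label{criterion}
\end{equation}
Then a Killing horizon with spherical sections encloses the core. The outermost
one is the event horizon, and $F>0$ everywhere outside it. Moreover,
\begin{equation}
\min_{S_R}F\le-\frac{8\pi\,\Phi(R)}{\oint_{S_R}\theta\,dA},
\label{depth}
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(i)] The innermost and outermost horizons are distinct. Closed trapped
surfaces lie between them, and so do some points of $S_R$.
\item[(ii)] The sphere $S_R$ is itself a section of a horizon, equality holds
in \eqref{criterion}, and $\eta=0$ on $S_r$ for all $r\le R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Equations \eqref{balance} and \eqref{Qformula} combine to give
\begin{equation}
\frac1{8\pi}\oint_{S_R}\big(F+|k^T|^2\big)\theta\,dA=-\Phi(R)-2E(R).
\label{key}
\end{equation}
Since $\theta>0$ and $E\ge0$, this proves \eqref{depth}. By hypothesis
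$\Phi(R)\ge0$, so $F\le0$ at some point of $S_R$.

By Lemma~\ref{lem:normal}, $a\le0$ on the leaf through that point. As $a>0$ on
$S_0$, the function $a$ has a zero, which is a Killing horizon.
Lemma~\ref{lem:causal} identifies the largest zero with the event horizon.
Beyond it $a>0$.

Suppose that $F<0$ at some point of $S_R$. Then $a<0$ on the leaf through it,
and $a$ has zeros on both sides of this leaf. The future null normals $L$ and
$-\ell$ of the leaf have expansions $F\theta/2<0$ and $-\theta<0$. The leaf is
therefore trapped, which is case (i).

Otherwise $F\ge0$ on $S_R$. The left side of \eqref{key} is then nonnegative
and the right side nonpositive, so every term vanishes. Thus $F=0$ and $k^T=0$
on $S_R$, and $\Phi(R)=E(R)=0$. This is case (ii).
\end{proof}

\begin{remark}
A strict inequality in \eqref{criterion} always gives case (i). In the static
case (ii), Eq.~\eqref{eta} gives $\xi^T=0$ for $r\le R$. The metric in that
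region then has the form \eqref{family} below.
\end{remark}

\begin{remark}
Rotation improves the criterion. Let
$J(r)=\frac1{8\pi}\oint_{S_r}\eta(Z)\,dA$, which is the Komar angular momentum
up to sign, and let $I(r)=\oint_{S_r}g(Z,Z)\,dA$. The Cauchy--Schwarz
inequality gives
\[
E(R)\ge\int_{r_0}^R\frac{8\pi J^2}{I}\,dr .
\]
By \eqref{key}, a horizon still forms if \eqref{criterion} holds after this
integral is added to $\Delta m(R)$.
\end{remark}

Condition \eqref{criterion} is not necessary in general, because the
gravitational field also contributes. The contribution can be included exactly
by working on the leaves $\Sigma_\lambda$. Define
\begin{align}
P(\lambda)&=\oint_{\Sigma_\lambda}\theta\,dA>0,\\
H(\lambda)&=2\oint_{\Sigma_\lambda}\Big(\rho+\frac{|\eta|^2}{8\pi}\Big)dA .
\end{align}
On these leaves \eqref{eta} gives
\begin{equation}
4|\eta|^2=|D\ln\Omega|^2+(\ell\omega)^2g(Z,Z).
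\end{equation}
Where $F>0$ we have $D\ln\Omega=D\ln F$. The two terms thus measure the
tangential redshift gradient and the differential frame dragging. Neither $P$
nor $H$ depends on how the leaves are labelled. For \eqref{spherical},
$H=8\pi r^2\rho$.

\begin{theorem}[Necessary and sufficient condition]
\label{thm:exact}
Let the spacetime be static or circular, with regular exterior. There is a
unique labelling of the leaves such that $\lambda=r_0$ and
$\oint(\Omega-1)\theta\,dA=0$ on $S_0$, and
\begin{equation}
\oint_{\Sigma_\lambda}\theta\,\partial_\lambda\ln\Omega\,dA=0
\label{gauge}
\end{equation}
on every leaf. In this labelling put
\begin{equation}
\Psi(\lambda)=\int_{r_0}^\lambda H\,d\lambda'-\lambda-2\mu .
\end{equation}
Then:
\begin{enumerate}
\item[(i)] the core is hidden, in the sense that $S_0$ cannot signal to
infinity, if and only if $\Psi(\lambda)\ge0$ for some $\lambda$;
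\item[(ii)] the horizons are exactly the zeros of $\Psi$, with surface
gravities $\kappa=4\pi(1-H)/P$;
\item[(iii)] if $H-1$ has isolated zeros and is positive on $p$ intervals,
there are at most $2p$ horizons.
\end{enumerate}
\end{theorem}

\begin{proof}
A relabelling $\lambda\to h(\lambda)$ replaces $\Omega$ by $\Omega/h'$.
Condition \eqref{gauge} for the new label is
\[
(\ln h')'=P^{-1}\oint\theta\,\partial_\lambda\ln\Omega\,dA .
\]
The two conditions on $S_0$ fix $h$ and $h'$ there. This determines a unique
increasing $h$.

On the leaves $\theta_+=a\Omega\theta/2$, by Lemma~\ref{lem:killing}.
Integrating \eqref{cross} over a leaf gives
\[
(aP)'+a\oint\theta\,\partial_\lambda\ln\Omega\,dA=8\pi(1-H).
\]
The second term vanishes by \eqref{gauge}. The normalization on $S_0$ gives
$aP=8\pi Q(S_0)$ there. Hence
\begin{equation}
a(\lambda)=-\frac{8\pi\,\Psi(\lambda)}{P(\lambda)} .
\end{equation}
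Statements (i) and (ii) now follow from Lemmas~\ref{lem:normal} and
\ref{lem:causal}.

For (iii), $\Psi$ starts negative and $\Psi'=H-1$. There is no zero before the
first increasing stretch of $\Psi$. There are at most $p$ such stretches. Each
of them, and each decreasing stretch that follows one, contains at most one
zero.
\end{proof}

A single-peaked $H$ has $p\le1$. For smooth profiles,
Theorems~\ref{thm:main} and \ref{thm:exact} therefore contain the theorem of
\cite{Leon}. They do not need its assumptions of nonnegative density and finite
added mass.

In the static case, the number of horizons can also be controlled through the
matter alone. The Komar mass \cite{Komar} of a leaf is
\begin{equation}
\begin{split}
M_K(\lambda)&=\frac1{8\pi}\oint_{\Sigma_\lambda}\ell(F)\,dA\\
&=M_K(r_0)+\int_{r_0}^\lambda d\lambda'\oint\sigma\,\Omega\,dA .
\end{split}
\label{komar}
\end{equation}
Here $\sigma=T^\nu{}_\nu-2T(\xi,\ell)$, which equals
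$\varepsilon+p_1+p_2+p_3$ where $\xi$ is timelike. The second line is the usual
Komar identity. A vacuum negative-mass core has $M_K(r_0)=-|M|$.

\begin{corollary}
\label{cor:komar}
In the static case, suppose that $M_K$ is negative inside some leaf and
positive outside it. Then there are at most two horizons. If also
\eqref{criterion} holds strictly, there are exactly two, and both are
nondegenerate.
\end{corollary}

\begin{proof}
Let $|\Sigma_\lambda|$ be the area of a leaf. Choose $w(\lambda)>0$ such that
$(\ln w)'$ is the area average of $\partial_\lambda\ln\Omega$. Substituting
$F=\Omega a$ in the first line of \eqref{komar} gives
\begin{equation}
(wa)'=8\pi wM_K/|\Sigma_\lambda| .
\label{wa}
\end{equation}
So $wa$ strictly decreases and then strictly increases, and it has at most two
zeros. If \eqref{criterion} is strict, its minimum is negative by
\eqref{depth}. There are then two zeros, and $M_K\ne0$ at each.
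\end{proof}

For \eqref{spherical} one finds $M_K'=-rH'/2$. The hypothesis of
Corollary~\ref{cor:komar} is thus an integrated version of the single-peak
condition.

\begin{proposition}[Failure modes]
The sphere $S_0$ is visible from infinity if either
\begin{enumerate}
\item[(i)] $\Psi<0$ on every leaf, or
\item[(ii)] the spacetime is static and $M_K\le0$ on every leaf.
\end{enumerate}
\end{proposition}

\begin{proof}
The first case is Theorem~\ref{thm:exact}(i). In the second, $wa$ is
nonincreasing by \eqref{wa} and positive on distant leaves. It is therefore
positive everywhere, and Lemma~\ref{lem:causal} applies.
\end{proof}

%========================================================
\section{Representative profiles and counterexamples}
\label{sec5}
%========================================================

\subsection{Nonspherical profiles attaining the threshold}

Consider the static metrics
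\begin{equation}
ds^2=-f(r)\,dv^2+2\,dv\,dr+\gamma(r).
\label{family}
\end{equation}
Here $\gamma(r)$ is any family of metrics on $S^2$ with $\theta>0$, and $f$ is
positive at $r_0$ and obeys (R3). This class contains every static spherical
metric with regular exterior, whatever its pressures.

The leaves are the spheres $S_r$, and $\eta=0$. Hence
\[
\Phi=\Psi=-fP/8\pi,
\]
and \eqref{criterion} is necessary as well as sufficient. Keeping the core
fixed and taking $f>0$ with $f(R)$ small gives horizonless spacetimes with
$\Phi(R)$ arbitrarily close to zero. The threshold $R+2\mu$ therefore cannot be
lowered.

For an explicit example, take any smooth profile $\bar\rho(r)\ge0$ in
\eqref{spherical}, with its function $f$ and with $\bar H=8\pi r^2\bar\rho$.
For a constant $b$ with $b\bar H<4$, and $z\in[-1,1]$, set
\begin{align*}
\gamma&=r^2\big(dz^2/W+W\,d\varphi^2\big),\\
W&=(1-z^2)\big[1-\tfrac14b\bar H(r)(1-z^2)\big].
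\end{align*}
This metric is smooth at the poles and has $dA=r^2dz\,d\varphi$. Its curvature
is
\[
r^2K=-\tfrac12\partial_z^2W=1+\tfrac12b\bar H(3z^2-1).
\]
Equation \eqref{cross} then gives
\begin{equation}
\rho=\bar\rho(r)\big[1+\tfrac12b(3z^2-1)\big].
\end{equation}
The quadrupole need not be small, and the horizons are those of the spherical
profile.

\subsection{Power-law layers of arbitrary shape}

Let the core be negative-mass Schwarzschild, so that $\mu=|M|$. Suppose that
$\oint_{S_r}\rho\,dA\ge0$ for $r<r_c$ and that
\[
2\oint_{S_r}\rho\,dA\ge h\,(r_c/r)^{n-2}\qquad(r\ge r_c),
\]
with $n>3$ and $h>1$. Integrating up to $R=r_ch^{1/(n-2)}$ shows that
\eqref{criterion} holds when
\begin{equation}
h-(n-2)\,h^{1/(n-2)}\ge\frac{2(n-3)|M|}{r_c}.
\label{power}
\end{equation}
A horizon then exists however the matter is distributed in angle.

For the spherical layer $\rho=\rho_0r^{-n}$, $r\ge r_c$, one has
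$h=8\pi\rho_0r_c^{2-n}$. The chosen $R$ maximizes $\Phi$ on the layer, so
\eqref{power} is also necessary. This corrects the conditions stated for that
example in \cite{Leon}, namely $h>1$ and positive total mass. The values $n=4$,
$h=4$, $r_c=|M|=1$ satisfy both, but give $f=1-2/r+4/r^2>0$ on the layer.

\subsection{Horizons due to the field energy}

The quasi-spherical light cones of the Kerr geometry have no caustics at
positive Boyer--Lindquist radius \cite{PI}. In a subextremal rotating Kerr
spacetime, take $S_0$ to be a constant-time section of such a cone just inside
the inner horizon. Then $\rho=0$ and $\Phi<0$ everywhere, yet two horizons
enclose $S_0$. They are the zeros of $\Psi$, so the term $|\eta|^2$ cannot be
omitted from Theorem~\ref{thm:exact}.

\subsection{Stationarity alone is not enough}

Take
\begin{align*}
ds^2&=-F\,dv^2+2\,dv\,dr+r^2d\Omega^2,\\
F&=1+\frac{2|M|-2q(r)B(x)}{r}.
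\end{align*}
Let $q$ be nondecreasing, zero near the core and constant at large $r$. Let
$B\ge0$ have mean one on the sphere and vanish on a polar cap.

Conditions (R1)--(R3) hold with $k=\partial_v$. Equation \eqref{cross}, which
uses only stationarity, gives $4\pi r^2\rho=q'B\ge0$. Thus $\Delta m=q$, and
\eqref{criterion} can be exceeded by any amount. Over the cap, however, the
metric is exactly negative-mass Schwarzschild. Radial light rays escape there
from the singularity to infinity.

Since $B$ may be axisymmetric, circularity cannot be weakened to stationarity
and axisymmetry in Theorem~\ref{thm:main}.

\subsection{Caustics cannot be ignored}

Let $ds^2=-dt^2+g_3$, and construct $g_3$ from flat space as follows. Remove
$j$ small balls outside a round sphere $S_0$. Attach to each hole a cylinder of
radius $\epsilon$ and length $d$, closed by a cap. Keep the caps and the smooth
junctions fixed as $d$ grows. Here $F=1$, so there is no horizon.

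The boundary of the past of $S_0$ has $r=r_0+\operatorname{dist}(S_0,\cdot)$.
Its sections split, in violation of (R1). Integration over its smooth part
gives $\Delta m(R)=\int_{r<R}\rho\,dV$, where
\[
16\pi\rho=\mathrm{Scal}(g_3)-\mathrm{Ric}_{g_3}(\nabla r,\nabla r).
\]
On the cylinders $16\pi\rho\ge\epsilon^{-2}$, so each contributes at least
$d/4$. The remainder contributes $O(1)$.

All the cylinders lie within $R=d+O(1)$. As $d\to\infty$,
\[
\frac{2\Delta m(R)}{R+2\mu}\ge\frac j2-o(1).
\]
Since $j$ is arbitrary, no constant multiple of the threshold works for
unrestricted cones.

%========================================================
\section{Conclusions}
\label{sec6}
%========================================================

The compactness threshold of \cite{Leon} holds, with the same constant, for
static spacetimes of arbitrary shape and for circular rotating spacetimes,
provided the light cone of the core is regular. The Gauss--Bonnet theorem fixes
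the constant. The field term created by departures from symmetry is
nonnegative, so it can only help a horizon to form. Integrability of the planes
orthogonal to $k$ then turns an averaged inequality into a closed causal
barrier.

Including the field term gives an exact criterion. One function determines the
existence, number and surface gravities of the horizons, as it does in
spherical symmetry.

These results concern equilibrium geometries and say nothing about their
stability or dynamical origin. The counterexamples of Sect.~\ref{sec5} were not
required to obey energy conditions. We leave open whether the null energy
condition can replace staticity or circularity in Theorem~\ref{thm:main}.

\end{document}
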